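\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bfT}{{\bm T}}
\newcommand{\bfM}{{\bm M}}
\newcommand{\bfN}{{\bm N}}
\newcommand{\bfL}{{\bm L}}
\newcommand{\bfR}{{\bm R}}
\newcommand{\bfZ}{{\bm Z}}
\newcommand{\z}{{\bm z}}
\newcommand{\w}{{\bm w}}
\newcommand{\Bd}{\mathbb{B}_{d}}
\newcommand{\Zd}{\mathbb{Z}^{d}_{+}}
\newcommand{\clran}{\overline{\operatorname{Ran}}\,}
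\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Characteristic Functions]{The Characteristic Function Beyond Complete Nevanlinna-Pick Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharyya and Jindal constructed a characteristic function for every pure $1/k$-contraction, as a multiplier from the space of a complete Nevanlinna-Pick factor of $k$. Recent work of Gu, Luo, McCullough, Tsikalas and Zhou describes, under regularity hypotheses, the kernels $l$ which can take the place of this factor.

For diagonal kernels on the ball we remove these hypotheses, and we give a formula for the characteristic function which covers every such $l$. The criterion is the existence of a triangular matrix of scalars. For unitarily invariant kernels it does not depend on the dimension of the ball. The formula also applies to tuples which are not pure. Finally, no bound on the rank of the defect operator is enough to test existence: in every dimension and for every $r$, there is a pair of kernels for which the characteristic function exists whenever this rank is at most $r$, but fails to exist for a tuple of rank $r+1$.
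\end{abstract}
\maketitle

{\footnotesize \noindent 2020 Mathematics Subject Classification: 47A45, 47A13, 47A15, 46E22.}

\section{Introduction}

Let $\Bd$ be the open unit ball of $\mathbb{C}^{d}$, $d\geq 1$. By a {\em diagonal kernel} we mean a function
$$k(\z,\w)=\sum_{\alpha\in\Zd}a_{\alpha}\z^{\alpha}\overline{\w^{\alpha}},\qquad \z,\w\in\Bd,$$
with $a_{0}=1$ and $a_{\alpha}>0$ for all $\alpha$. In its reproducing kernel Hilbert space $H_{k}$ the monomials form an orthogonal basis, and $\|\z^{\alpha}\|^{2}=1/a_{\alpha}$. We write $k_{\w}=k(\cdot,\w)$, and we regard the elements of $H_{k}\otimes\cE$ as $\cE$-valued functions. The notation $K\succeq0$ means that the kernel $K$ is positive semi-definite.

For multi-indices, $\beta\leq\alpha$ means $\alpha-\beta\in\Zd$. Put
$$|\alpha|=\alpha_{1}+\dots+\alpha_{d},\qquad [\alpha]=\frac{|\alpha|!}{\alpha_{1}!\cdots\alpha_{d}!}.$$
The kernel $k$ is {\em unitarily invariant} if it is a power series $\sum a_{n}t^{n}$ in $t=\la\z,\w\ra$, that is, if $a_{\alpha}=a_{|\alpha|}[\alpha]$. The same series then defines a kernel in every dimension. Examples are the kernels $k_{m}=(1-t)^{-m}$, of which $k_{1}$ is the Drury-Arveson kernel.

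Throughout, $k$ and $l$ are diagonal kernels, and there are only two standing assumptions.
\begin{enumerate}
\item The tuple $\bfM=(M_{z_{1}},\dots,M_{z_{d}})$ of multiplications by the coordinate functions is bounded on $H_{k}$. We use the same symbols on $H_{k}\otimes\cE$.
\item The kernel $l$ has no zero in $\Bd\times\Bd$.
\end{enumerate}
The letter $a$ is reserved for the coefficients of $k$. Real numbers $b_{\alpha}$ and $c_{\alpha}$ are defined by
$$1-\frac{1}{k(\z,\w)}=\sum_{\alpha\neq0}b_{\alpha}\z^{\alpha}\overline{\w^{\alpha}},\qquad
\frac{1}{l(\z,\w)}=\sum_{\alpha\in\Zd}c_{\alpha}\z^{\alpha}\overline{\w^{\alpha}}.$$
The first expansion is valid near the origin. The second converges absolutely on $\Bd\times\Bd$, since this is a complete Reinhardt domain. The kernel $l$ is a {\em complete Nevanlinna-Pick} (CNP) kernel exactly when $c_{\alpha}\leq0$ for all $\alpha\neq0$.

Bhattacharyya and Jindal \cite{BJ2} introduced the notion of a characteristic function {\em through $l$} for a pure $1/k$-contraction; the definitions are recalled in Section \ref{existence}. Their main result, Theorem 3.9 in \cite{BJ2}, constructs one when the kernels are unitarily invariant, $l$ is CNP and $k/l\succeq0$. Gu, Luo, Tsikalas and Zhou \cite{GLTZ} related the existence problem to the Beurling-Lax-Halmos pairs of Luo, McCullough and Tsikalas \cite{LMT}. By Theorem 1.5 in \cite{GLTZ}, which rests on the main theorem of \cite{LMT}, all pure $1/k$-contractions have characteristic functions through $l$ if and only if $1/l$ has an Agler type decomposition, provided that the pair is {\em strongly admissible}. This requires, among other things, that $1/l$ continue analytically past the closed ball. It therefore excludes the Dirichlet kernel and the kernels $(1-t)^{-\rho}$, $0<\rho<1$, as choices of $l$, although \cite{BJ2} allows them. Theorem 1.5 in \cite{GLTZ} is also a statement about existence only.

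Our main result, Theorem \ref{main}, needs nothing beyond (1) and (2). In Section \ref{existence} we show that characteristic functions for nilpotent matrices alone force the existence of a triangular matrix of scalars, which we call a {\em certificate}. For unitarily invariant kernels a certificate on the disc yields one on every ball. In Section \ref{construction} we turn any certificate into an explicit characteristic function. The formula reduces to that of \cite{BJ2} for a CNP factor, and it does not need purity. Section \ref{defect} shows that the test matrices cannot be restricted to those whose defect operator has rank below a fixed bound (Theorem \ref{rank}). In particular, for a pair of kernels, a Beurling theorem for scalar-valued functions does not imply the vector-valued one.

\section{Existence of the characteristic function}\label{existence}

This section extracts a numerical condition on $k$ and $l$ from the existence of characteristic functions. Its sufficiency is left to the next section.

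\subsection{The operators}

Let $\bfT=(T_{1},\dots,T_{d})$ be a commuting tuple of bounded operators on a Hilbert space $\cH$. Operator series indexed by $\Zd$ are summed by increasing degree, in the strong operator topology.

\begin{definition}
The tuple $\bfT$ is a {\em $1/k$-contraction} if $\sum_{\alpha\neq0}b_{\alpha}\bfT^{\alpha}\bfT^{*\alpha}$ converges and is at most $I$. Its {\em defect operator} and {\em defect space} are
$$\Delta_{\bfT}=\Big(I-\sum_{\alpha\neq0}b_{\alpha}\bfT^{\alpha}\bfT^{*\alpha}\Big)^{1/2},\qquad \cD=\clran\Delta_{\bfT}.$$
A $1/k$-contraction is {\em strong} if the series in
$$Q_{\bfT}=I-\sum_{\alpha\in\Zd}a_{\alpha}\bfT^{\alpha}\Delta_{\bfT}^{2}\bfT^{*\alpha}$$
converges, $Q_{\bfT}\geq0$ and $\sum_{i}T_{i}Q_{\bfT}T_{i}^{*}=Q_{\bfT}$. It is {\em pure} if $Q_{\bfT}=0$. The kernel $k$ is {\em admissible} if $\bfM$ is a $1/k$-contraction.
\end{definition}

For these notions see Ambrozie--Engli\v{s}--M\"uller \cite{AEM}, Arazy--Engli\v{s} \cite{AE} and Clou\^atre--Hartz \cite{CH}. Strong contractions come from Schillo's thesis \cite{Sch}. They include the pure ones. For $k=k_{m}$ they include all $m$-hypercontractions, by the work of M\"uller and Vasilescu \cite{MV}.

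For a strong $1/k$-contraction, the map
$$V_{\bfT}:\cH\to H_{k}\otimes\cD,\qquad V_{\bfT}h=\sum_{\alpha\in\Zd}a_{\alpha}\z^{\alpha}\otimes\Delta_{\bfT}\bfT^{*\alpha}h,$$
satisfies $V_{\bfT}^{*}V_{\bfT}=I-Q_{\bfT}$. Since
\begin{equation}\label{backshift}
\bfM^{*\delta}(a_{\alpha}\z^{\alpha})=\begin{cases}a_{\alpha-\delta}\z^{\alpha-\delta},&\delta\leq\alpha,\\0,&\text{otherwise,}\end{cases}
\end{equation}
we also have $V_{\bfT}T_{i}^{*}=M_{z_{i}}^{*}V_{\bfT}$. Define $K_{\bfT}(\z):\cH\to\cD$ by $K_{\bfT}(\z)h=(V_{\bfT}h)(\z)$, and put
$$k^{\bfT}(\z,\w)=k(\z,\w)I_{\cD}-K_{\bfT}(\z)K_{\bfT}(\w)^{*}.$$
Then
\begin{equation}\label{kT}
\la k^{\bfT}(\z,\w)\xi,\xi'\ra=\la(I-V_{\bfT}V_{\bfT}^{*})(k_{\w}\otimes\xi),k_{\z}\otimes\xi'\ra,\qquad\xi,\xi'\in\cD.
\end{equation}
The next definition is that of \cite{BJ2}, extended from pure tuples to strong ones.

\begin{definition}
A {\em characteristic function of $\bfT$ through $l$} is an analytic function $\theta:\Bd\to\cB(\cE,\cD)$, for some Hilbert space $\cE$, which multiplies $H_{l}\otimes\cE$ into $H_{k}\otimes\cD$ and satisfies
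$$V_{\bfT}V_{\bfT}^{*}+M_{\theta}M_{\theta}^{*}=I.$$
We say that {\em $k$ admits a characteristic function through $l$} if each pure $1/k$-contraction has one.
\end{definition}

We need two known facts. For the first, compare Lemma 2.1 in \cite{CHS}. The second appears in the proof of Theorem 1.4 in \cite{GLTZ}.

\begin{lemma}\label{test}
Let $\bfT$ be a strong $1/k$-contraction. A function $\theta:\Bd\to\cB(\cE,\cD)$ is a characteristic function of $\bfT$ through $l$ if and only if
$$l(\z,\w)\theta(\z)\theta(\w)^{*}=k^{\bfT}(\z,\w),\qquad\z,\w\in\Bd.$$
Such a function exists if and only if $k^{\bfT}/l\succeq0$.
\end{lemma}
\begin{proof}
A multiplier satisfies $M_{\theta}^{*}(k_{\w}\otimes\xi)=l_{\w}\otimes\theta(\w)^{*}\xi$, so the identity is necessary by \eqref{kT}. If it holds, then \eqref{kT} shows that $k_{\w}\otimes\xi\mapsto l_{\w}\otimes\theta(\w)^{*}\xi$ extends to a contraction $X$ with $X^{*}X=I-V_{\bfT}V_{\bfT}^{*}$. Its adjoint is $M_{\theta}$. The function $\theta$ is analytic because $\theta(\cdot)x=M_{\theta}(1\otimes x)$. The last assertion follows from the Kolmogorov factorization of a positive kernel.
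\end{proof}

An {\em invariant subspace} will mean a closed subspace $\cM\subseteq H_{k}\otimes\cE$ which is invariant under $\bfM$. Its reproducing kernel $k^{\cM}$ is given by \eqref{kT} with $P_{\cM}$ in place of $I-V_{\bfT}V_{\bfT}^{*}$. If $\bfT$ is pure, then $k^{\bfT}=k^{\cM}$ for the invariant subspace $\cM=\operatorname{Ker}V_{\bfT}^{*}$.

\begin{lemma}\label{model}
Let $\cM\subseteq H_{k}\otimes\cE$ be an invariant subspace containing no non-zero constant. Suppose that $k$ is admissible or that $\cM^{\perp}$ consists of polynomials. Then the compression $\bfT$ of $\bfM$ to $\cM^{\perp}$ is a pure $1/k$-contraction, and there is a unitary $u:\cD\to\cE$ with $uk^{\bfT}(\z,\w)u^{*}=k^{\cM}(\z,\w)$.
\end{lemma}
\begin{proof}
By \eqref{backshift} and the definition of the $b_{\alpha}$, every polynomial $h$ satisfies $h-\sum b_{\alpha}\bfM^{\alpha}\bfM^{*\alpha}h=h(0)$. If $k$ is admissible, this extends to all $h$. In either case $\bfT$ is a $1/k$-contraction with $\|\Delta_{\bfT}h\|=\|h(0)\|$ for $h\in\cM^{\perp}$. The isometry $u:\Delta_{\bfT}h\mapsto h(0)$ is onto, because a vector orthogonal to its range is a constant in $\cM$. By \eqref{backshift} again, $(I\otimes u)V_{\bfT}h=\sum a_{\alpha}\z^{\alpha}\otimes(\bfM^{*\alpha}h)(0)=h$. Both assertions follow.
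\end{proof}

\subsection{The kernels}

Separate the coefficients of $1/l$ according to their signs:
$$\cI_{+}=\{\beta\in\Zd:c_{\beta}>0\},\qquad\cI_{-}=\{\alpha\in\Zd:c_{\alpha}<0\}.$$
Note that $0\in\cI_{+}$, and that $\cI_{-}$ contains the multi-indices of degree one.

\begin{definition}
A {\em certificate} for $(k,l)$ is a scalar matrix $\lambda=(\lambda_{\beta\alpha})_{\beta\in\cI_{+},\,\alpha\in\cI_{-}}$ such that
\begin{enumerate}
\item[(C0)] $\lambda_{\beta\alpha}=0$ unless $\beta\leq\alpha$;
\item[(C1)] $\sum_{\beta}|c_{\beta}|^{1/2}\lambda_{\beta\alpha}=|c_{\alpha}|^{1/2}$ for every $\alpha\in\cI_{-}$;
\item[(C2)] for every $\gamma\in\Zd$, the finite matrix
$$\Lambda_{\gamma}=\Big[\lambda_{\beta\alpha}\Big(\frac{a_{\gamma-\alpha}}{a_{\gamma-\beta}}\Big)^{1/2}\Big]_{\beta\leq\gamma,\ \alpha\leq\gamma}$$
is a contraction.
\end{enumerate}
\end{definition}

If $l$ is CNP, then $\cI_{+}=\{0\}$ and (C1) forces $\lambda_{0\alpha}=|c_{\alpha}|^{1/2}$. Condition (C2) becomes $\sum_{0\neq\alpha\leq\gamma}|c_{\alpha}|a_{\gamma-\alpha}\leq a_{\gamma}$, which says that $k/l\succeq0$. Thus the hypothesis of \cite{BJ2} is the case of a certificate with a single row.

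\begin{lemma}\label{dimension}
A pair of unitarily invariant kernels has a certificate on $\Bd$ if and only if it has one on the disc $\mathbb{B}_{1}$.
\end{lemma}
\begin{proof}
Restricting a certificate on $\Bd$ to the multi-indices $(n,0,\dots,0)$ gives one on the disc. Conversely, let $(\lambda_{mn})$ be a certificate on the disc, with matrices $\Lambda_{j}$ in (C2). We have $c_{\alpha}=c_{|\alpha|}[\alpha]$. For $\beta\leq\alpha$ put
$$\lambda_{\beta\alpha}=\lambda_{|\beta||\alpha|}\,[\alpha-\beta]\Big(\frac{[\beta]}{[\alpha]}\Big)^{1/2},$$
and let the other entries be zero. Then (C1) follows from the identity $\sum_{\beta\leq\alpha,\,|\beta|=m}[\beta][\alpha-\beta]=[\alpha]$, valid for $m\leq|\alpha|$.

Say that a word in the letters $1,\dots,d$ has {\em content} $\alpha$ if each letter $i$ occurs $\alpha_{i}$ times. There are $[\alpha]$ such words. Fix $\gamma$, and let $\Omega$ be the set of words of content $\gamma$. For $\alpha\leq\gamma$, exactly $[\alpha][\gamma-\alpha]$ of them begin with a word of content $\alpha$. Let $\chi_{\alpha}\in\ell^{2}(\Omega)$ be the indicator function of this subset, normalized to have norm one. For $\beta\leq\alpha$,
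$$\la\chi_{\alpha},\chi_{\beta}\ra=\frac{[\beta][\alpha-\beta][\gamma-\alpha]}{([\alpha][\gamma-\alpha][\beta][\gamma-\beta])^{1/2}}=[\alpha-\beta]\Big(\frac{[\beta][\gamma-\alpha]}{[\alpha][\gamma-\beta]}\Big)^{1/2}.$$
The inner product is zero if $|\beta|\leq|\alpha|$ and $\beta\not\leq\alpha$. Hence the vectors $e_{|\alpha|}\otimes\chi_{\alpha}$ are orthonormal, and the $(\beta,\alpha)$ entry of $\Lambda_{\gamma}$ equals
$$\big\la(\Lambda_{|\gamma|}\otimes I)(e_{|\alpha|}\otimes\chi_{\alpha}),\,e_{|\beta|}\otimes\chi_{\beta}\big\ra.$$
So $\|\Lambda_{\gamma}\|\leq\|\Lambda_{|\gamma|}\|\leq1$.
\end{proof}

\subsection{From characteristic functions to a certificate}

If there is no certificate, a separation argument supplies a positive matrix which witnesses this. We use that matrix to build a tuple with no characteristic function.

\begin{thm}\label{necessity}
Suppose that every pure $1/k$-contraction consisting of nilpotent matrices has a characteristic function through $l$. Then $(k,l)$ has a certificate.
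\end{thm}
\begin{proof}
Fix an integer $R\geq2$. Put $\bfR=(R,\dots,R)$ and $\cI=\{\alpha\in\cI_{-}:|\alpha|<R\}$. Let $\mathfrak{A}$ be the set of matrices indexed by $\cI_{+}\times\cI$ which satisfy (C0) and (C1). This is a finite dimensional affine space, and it is non-empty because $c_{0}=1$. For $\lambda\in\mathfrak{A}$ form the matrices $\Lambda_{\gamma}$ using the columns in $\cI$ only, and put
$$X_{\lambda}=\bigoplus_{0\leq\gamma\leq\bfR}\Lambda_{\gamma}.$$
It suffices to find, for each $R$, some $\lambda\in\mathfrak{A}$ with $\|X_{\lambda}\|\leq1$. Indeed, the block $\gamma=\alpha$ then gives $|\lambda_{\beta\alpha}|^{2}\leq a_{\alpha-\beta}$, so a subsequence of these matrices converges entrywise as $R\to\infty$. Each condition in (C0)--(C2) involves finitely many entries, and hence the limit is a certificate.

The block $\Lambda_{\bfR}$ determines $\lambda$, so $\|X_{\lambda}\|$ attains a minimum $\mu$ on $\mathfrak{A}$. Assume that $\mu>1$.

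{\em Step 1: separation.} We work in the real space of Hermitian matrices with the block diagonal shape of $X_{\lambda}^{*}X_{\lambda}$. The set
$$\{Y:Y\geq X_{\lambda}^{*}X_{\lambda}\text{ for some }\lambda\in\mathfrak{A}\}$$
is convex, since $X\mapsto X^{*}X$ is operator convex. It does not meet the open convex set $\{Y:\mu^{2}I-Y\text{ is positive definite}\}$. A separating functional $\tr(\Sigma\,\cdot)$ is bounded above on the second set, so $\Sigma\geq0$. Moreover $\Sigma\neq0$ and $\tr(X_{\lambda}\Sigma X_{\lambda}^{*})\geq\mu^{2}\tr\Sigma$ for all $\lambda\in\mathfrak{A}$. Adding a small multiple of $I$, we obtain a positive definite $\Sigma=\bigoplus\Sigma_{\gamma}$ with
\begin{equation}\label{separation}
\tr(X_{\lambda}\Sigma X_{\lambda}^{*})>\tr\Sigma\qquad\text{for all }\lambda\in\mathfrak{A}.
\end{equation}

{\em Step 2: the tuple.} For $\alpha\in\cI$ with $\alpha\leq\gamma$, let $\xi_{\gamma,\alpha}$ be the row of $\Sigma_{\gamma}^{1/2}$ with index $\alpha$. These rows form a basis of a space $\cE_{\gamma}$ of row vectors. Put $\cE=\bigoplus_{0\leq\gamma\leq\bfR}\cE_{\gamma}$ and
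$$x_{\alpha}=\sum_{\alpha\leq\gamma\leq\bfR}a_{\gamma-\alpha}^{1/2}\,\z^{\gamma-\alpha}\otimes\xi_{\gamma,\alpha}\in H_{k}\otimes\cE,\qquad\alpha\in\cI.$$
For $\lambda\in\mathfrak{A}$, summing the squared norms of the rows of $\Sigma_{\gamma}^{1/2}$ and of $\Lambda_{\gamma}\Sigma_{\gamma}^{1/2}$ gives
\begin{equation}\label{norms}
\sum_{\alpha\in\cI}\|x_{\alpha}\|^{2}=\tr\Sigma,\qquad
\sum_{\beta\in\cI_{+}}\Big\|\sum_{\alpha\in\cI,\,\alpha\geq\beta}\lambda_{\beta\alpha}\z^{\alpha-\beta}x_{\alpha}\Big\|^{2}=\tr(X_{\lambda}\Sigma X_{\lambda}^{*}).
\end{equation}
For $\eta\in\mathbb{Z}^{d}$ let $\cL_{\eta}$ be the sum of the spaces $\z^{\delta}\otimes\cE_{\gamma}$ with $\gamma-\delta=\eta$. Then $H_{k}\otimes\cE=\bigoplus\cL_{\eta}$ and $\z^{\delta}\cL_{\eta}\subseteq\cL_{\eta-\delta}$, while $x_{\alpha}\in\cL_{\alpha}$. Define $\cM=\bigoplus\cM_{\eta}$, where
$$\cM_{\eta}=\begin{cases}\operatorname{span}\{\z^{\alpha-\eta}x_{\alpha}:\alpha\in\cI,\ \alpha\geq\eta\},&\eta\in\Zd,\\ \cL_{\eta},&\eta\notin\Zd.\end{cases}$$
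This is an invariant subspace, and $\cM^{\perp}$ is a finite dimensional space of polynomials.

For $\eta\in\Zd$, the $\cE_{\bfR}$-component of $\z^{\alpha-\eta}x_{\alpha}$ is $a_{\bfR-\alpha}^{1/2}\z^{\bfR-\eta}\otimes\xi_{\bfR,\alpha}$. Here $\eta\neq\bfR$, because $|\eta|\leq|\alpha|<R$. Hence the vectors spanning $\cM_{\eta}$ are linearly independent, and no non-trivial combination of them is constant. The components of a constant lie in the spaces $\cE_{\gamma}\subseteq\cL_{\gamma}$ with $\gamma\in\Zd$, so $\cM$ contains no non-zero constant. The compression of $\bfM$ to $\cM^{\perp}$ is nilpotent. By the hypothesis and Lemmas \ref{test} and \ref{model}, there is an analytic function $\theta(\z)=\sum\theta_{\alpha}\z^{\alpha}$ with
\begin{equation}\label{factor}
k^{\cM}(\z,\w)/l(\z,\w)=\theta(\z)\theta(\w)^{*}.
\end{equation}

{\em Step 3: the contradiction.} By \eqref{backshift}, comparing coefficients of $\z^{\beta}\overline{\w^{\alpha}}$ in \eqref{factor} gives
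$$\sum_{\delta}c_{\delta}\big\la P_{\cM}\bfM^{*\delta}(a_{\alpha}\z^{\alpha}\otimes\xi),\bfM^{*\delta}(a_{\beta}\z^{\beta}\otimes\xi')\big\ra=\la\theta_{\alpha}^{*}\xi,\theta_{\beta}^{*}\xi'\ra.$$
Therefore $\sum_{\delta}c_{\delta}\|P_{\cM}\bfM^{*\delta}g\|^{2}\geq0$ for every $\cE$-valued polynomial $g$. If $g\in\cL_{0}$, then $P_{\cM}\bfM^{*\delta}g\in\cM_{\delta}$. So the maps
$$Y_{\pm}:\bigoplus_{\delta\in\cI_{\pm}}\cM_{\delta}\to\cL_{0},\qquad(y_{\delta})\mapsto\sum_{\delta\in\cI_{\pm}}|c_{\delta}|^{1/2}\z^{\delta}y_{\delta},$$
which act between finite dimensional spaces, satisfy $Y_{-}Y_{-}^{*}\leq Y_{+}Y_{+}^{*}$. By Douglas's lemma \cite{Dou}, $Y_{-}=Y_{+}C$ for a contraction $C$.

Let $x=(x_{\alpha})_{\alpha\in\cI}$ and $y=Cx$. Since $y_{\beta}\in\cM_{\beta}$, we can write $y_{\beta}=\sum_{\alpha\geq\beta}\lambda_{\beta\alpha}\z^{\alpha-\beta}x_{\alpha}$ with scalars $\lambda_{\beta\alpha}$. The vectors $\z^{\alpha}x_{\alpha}$ are linearly independent, so the equation $Y_{+}y=Y_{-}x$ is exactly (C1). Thus $\lambda\in\mathfrak{A}$. Now $\|y\|\leq\|x\|$ and \eqref{norms} contradict \eqref{separation}.
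\end{proof}

\section{The Construction}\label{construction}

We now fix a certificate $\lambda$ for $(k,l)$ and a strong $1/k$-contraction $\bfT$ on $\cH$. Tensor factors will be reordered without comment.

\subsection{The multiplier of a certificate}

Let $\cF_{\pm}=\ell^{2}(\cI_{\pm})$, with standard basis vectors $e_{\alpha}$. The rows
$$\phi(\z)=\big(|c_{\beta}|^{1/2}\z^{\beta}\big)_{\beta\in\cI_{+}}:\cF_{+}\to\mathbb{C},\qquad
\psi(\z)=\big(|c_{\alpha}|^{1/2}\z^{\alpha}\big)_{\alpha\in\cI_{-}}:\cF_{-}\to\mathbb{C}$$
are bounded for each $\z\in\Bd$, and
\begin{equation}\label{difference}
1/l(\z,\w)=\phi(\z)\phi(\w)^{*}-\psi(\z)\psi(\w)^{*}.
\end{equation}

\begin{lemma}\label{multiplier}
The matrix $\Lambda(\z)=[\lambda_{\beta\alpha}\z^{\alpha-\beta}]$ defines a contractive multiplier from $H_{k}\otimes\cF_{-}$ to $H_{k}\otimes\cF_{+}$, and $\phi(\z)\Lambda(\z)=\psi(\z)$.
\end{lemma}
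\begin{proof}
The vectors $a_{\gamma-\alpha}^{1/2}\z^{\gamma-\alpha}\otimes e_{\alpha}$, with $\alpha\in\cI_{\pm}$ and $\gamma\geq\alpha$, form an orthonormal basis of $H_{k}\otimes\cF_{\pm}$. Multiplication by $\Lambda$ preserves the index $\gamma$, and its matrix in these bases is $\bigoplus_{\gamma}\Lambda_{\gamma}$. By (C2) it extends to a contraction. Applying this contraction to constants shows that each $\Lambda(\z)$ is bounded. By continuity of point evaluations, the extension is multiplication by $\Lambda$. The last assertion is (C1).
\end{proof}

\begin{lemma}\label{tilde}
The matrix $\tilde{\bfT}=[\lambda_{\beta\alpha}\bfT^{\alpha-\beta}]$ defines a contraction from $\cH\otimes\cF_{-}$ to $\cH\otimes\cF_{+}$. With $V_{\pm}=V_{\bfT}\otimes I_{\cF_{\pm}}$ and $A=M_{\Lambda}\otimes I_{\cD}$, we have
\begin{equation}\label{intertwine}
A^{*}V_{+}=V_{-}\tilde{\bfT}^{*}\qquad\text{and}\qquad\tilde{\bfT}(Q_{\bfT}\otimes I)\tilde{\bfT}^{*}\leq Q_{\bfT}\otimes I.
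\end{equation}
\end{lemma}
\begin{proof}
Let $W=Q_{\bfT}^{1/2}$. Since $\sum_{i}\|WT_{i}^{*}h\|^{2}=\|Wh\|^{2}$, the rule $U_{i}Wh=WT_{i}^{*}h$ defines commuting operators on $\clran W$ with $\sum U_{i}^{*}U_{i}=I$. By a theorem of Athavale \cite{Ath}, every such tuple is the restriction to an invariant subspace of a commuting normal tuple with joint spectrum in $\partial\Bd$. Call this normal tuple $\bfN^{*}$, so that $WT_{i}^{*}=N_{i}^{*}W$.

Let $p$ consist of finitely many columns of $\Lambda$. By (C0) it is a matrix polynomial with finitely many non-zero rows. It is a contractive multiplier, so $\|p(\z)\|\leq1$ on the closed ball and $\|p(\bfN)\|\leq1$. We have
$$(V_{\bfT}\otimes I)p(\bfT)^{*}=p(\bfM)^{*}(V_{\bfT}\otimes I),\qquad(W\otimes I)p(\bfT)^{*}=p(\bfN)^{*}(W\otimes I).$$
Thus, for $h\in\cH\otimes\cF_{+}$,
$$\|(V_{\bfT}\otimes I)p(\bfT)^{*}h\|\leq\|(V_{\bfT}\otimes I)h\|,\qquad\|(W\otimes I)p(\bfT)^{*}h\|\leq\|(W\otimes I)h\|.$$
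Squaring and adding gives $\|p(\bfT)^{*}h\|\leq\|h\|$, because $V_{\bfT}^{*}V_{\bfT}+W^{2}=I$. All the assertions follow on letting the set of columns increase to $\cI_{-}$.
\end{proof}

\subsection{The formula for the characteristic function}

Let
$$G=(I-M_{\Lambda}M_{\Lambda}^{*})^{1/2},\qquad\cG=\clran G\subseteq H_{k}\otimes\cF_{+}.$$
Define $\Xi(\z):\cG\to\mathbb{C}$ by $\Xi(\z)y=\phi(\z)(Gy)(\z)$. These objects do not depend on $\bfT$. Next put
$$\bfZ=I_{\cH}\otimes\psi(\z):\cH\otimes\cF_{-}\to\cH,\qquad\Pi_{\bfT}=(G\otimes I_{\cD})V_{+}:\cH\otimes\cF_{+}\to\cG\otimes\cD.$$

\begin{lemma}\label{column}
The column
$$C_{\bfT}=\begin{bmatrix}\tilde{\bfT}^{*}\\ \Pi_{\bfT}\end{bmatrix}:\cH\otimes\cF_{+}\to(\cH\otimes\cF_{-})\oplus(\cG\otimes\cD)$$
is a contraction. It is an isometry if $\bfT$ is pure.
\end{lemma}
\begin{proof}
By the first relation in \eqref{intertwine}, $\Pi_{\bfT}^{*}\Pi_{\bfT}=V_{+}^{*}V_{+}-\tilde{\bfT}V_{-}^{*}V_{-}\tilde{\bfT}^{*}$. Hence
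$$I-C_{\bfT}^{*}C_{\bfT}=Q_{\bfT}\otimes I-\tilde{\bfT}(Q_{\bfT}\otimes I)\tilde{\bfT}^{*},$$
which is positive by the second relation.
\end{proof}

Let $\cE_{\bfT}=\clran(I-C_{\bfT}C_{\bfT}^{*})$. Define $B:\cE_{\bfT}\to\cH\otimes\cF_{-}$ and $D:\cE_{\bfT}\to\cG\otimes\cD$ by
$$\begin{bmatrix}B\\D\end{bmatrix}=(I-C_{\bfT}C_{\bfT}^{*})^{1/2}\big|_{\cE_{\bfT}}.$$

\begin{definition}
The function $\theta_{\bfT}:\Bd\to\cB(\cE_{\bfT},\cD)$ associated with $\bfT$ and the certificate $\lambda$ is
\begin{equation}\label{formula}
\theta_{\bfT}(\z)=(\Xi(\z)\otimes I_{\cD})D+K_{\bfT}(\z)\bfZ B.
\end{equation}
\end{definition}

\begin{remark}
Suppose that $l$ is CNP, $k/l=\sum g_{\alpha}\z^{\alpha}\overline{\w^{\alpha}}$ and $\bfT$ is pure. Then $\cF_{+}=\mathbb{C}$ and $\Lambda=\psi$. The operator $G$ is diagonal in the orthonormal basis $a_{\alpha}^{1/2}\z^{\alpha}$, with entries $(g_{\alpha}/a_{\alpha})^{1/2}$. In this basis $\Xi(\z)$ is the row $(g_{\alpha}^{1/2}\z^{\alpha})$ and $\Pi_{\bfT}$ is the column $(g_{\alpha}^{1/2}\Delta_{\bfT}\bfT^{*\alpha})$. The operators $B$ and $D$ complete the isometry $C_{\bfT}$ to a unitary. So in the setting of \cite{BJ2}, formula \eqref{formula} agrees with Definition 3.5 there, up to a unitary change of $\cE_{\bfT}$.
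\end{remark}

\begin{lemma}\label{identity}
For all $\z,\w\in\Bd$,
$$l(\z,\w)\theta_{\bfT}(\z)\theta_{\bfT}(\w)^{*}=k(\z,\w)I_{\cD}-K_{\bfT}(\z)K_{\bfT}(\w)^{*}.$$
\end{lemma}
\begin{proof}
Consider the row
$$Y=\begin{bmatrix}AV_{-}&G\otimes I_{\cD}\end{bmatrix}:(\cH\otimes\cF_{-})\oplus(\cG\otimes\cD)\to H_{k}\otimes\cF_{+}\otimes\cD.$$
By \eqref{intertwine}, $YC_{\bfT}=AA^{*}V_{+}+(I-AA^{*})V_{+}=V_{+}$. Therefore $X=AV_{-}B+(G\otimes I_{\cD})D$ satisfies
\begin{equation}\label{XX}
XX^{*}=YY^{*}-V_{+}V_{+}^{*}=(I-V_{+}V_{+}^{*})-A(I-V_{-}V_{-}^{*})A^{*}.
\end{equation}
Since $\phi\Lambda=\psi$, formula \eqref{formula} says that $\theta_{\bfT}(\z)x=(\phi(\z)\otimes I_{\cD})(Xx)(\z)$. Thus
$$\theta_{\bfT}(\w)^{*}\xi=X^{*}(k_{\w}\otimes\phi(\w)^{*}\otimes\xi).$$
For the same reason, $A^{*}(k_{\w}\otimes\phi(\w)^{*}\otimes\xi)=k_{\w}\otimes\psi(\w)^{*}\otimes\xi$. Now \eqref{XX} and \eqref{kT} give
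$$\la\theta_{\bfT}(\w)^{*}\xi,\theta_{\bfT}(\z)^{*}\xi'\ra=\big(\phi(\z)\phi(\w)^{*}-\psi(\z)\psi(\w)^{*}\big)\la k^{\bfT}(\z,\w)\xi,\xi'\ra,$$
and \eqref{difference} finishes the proof.
\end{proof}

\begin{thm}\label{main}
Let $k$ and $l$ be diagonal kernels on $\Bd$ such that $\bfM$ is bounded on $H_{k}$ and $l$ has no zero. The following are equivalent.
\begin{enumerate}
\item The kernel $k$ admits a characteristic function through $l$.
\item Every pure $1/k$-contraction consisting of nilpotent matrices has a characteristic function through $l$.
\item The pair $(k,l)$ has a certificate.
\item Every strong $1/k$-contraction has a characteristic function through $l$.
\item There are Hilbert spaces $\cF,\cF'$, a contractive multiplier $\Phi$ from $H_{k}\otimes\cF$ to $H_{k}\otimes\cF'$ and an analytic function $F:\Bd\to\cB(\cF',\mathbb{C})$ with
$$1/l(\z,\w)=F(\z)\big(I-\Phi(\z)\Phi(\w)^{*}\big)F(\w)^{*}.$$
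\end{enumerate}
In that case, for any certificate and any strong $1/k$-contraction $\bfT$, the function \eqref{formula} multiplies $H_{l}\otimes\cE_{\bfT}$ into $H_{k}\otimes\cD$ and
\begin{equation}\label{mainidentity}
V_{\bfT}V_{\bfT}^{*}+M_{\theta_{\bfT}}M_{\theta_{\bfT}}^{*}=I.
\end{equation}
In particular, $M_{\theta_{\bfT}}$ is a partial isometry when $\bfT$ is pure. If $k$ and $l$ are unitarily invariant and these conditions hold in one dimension $d$, then they hold in every dimension.
\end{thm}
\begin{proof}
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are trivial, and (2)$\Rightarrow$(3) is Theorem \ref{necessity}. Lemmas \ref{identity} and \ref{test} give (3)$\Rightarrow$(4) and \eqref{mainidentity}. Lemma \ref{multiplier} and \eqref{difference} give (3)$\Rightarrow$(5), with $F=\phi$ and $\Phi=\Lambda$. The statement about the dimension is Lemma \ref{dimension}.

The implication (5)$\Rightarrow$(1) is known from \cite{LMT,GLTZ}, and we recall the argument. Let $\bfT$ be pure and $\cM=\operatorname{Ker}V_{\bfT}^{*}$. The norm of $H_{k}$ is rotation invariant, so the Fej\'er means of a scalar multiplier are polynomials which converge to it in the weak operator topology. Hence $\cM$ is invariant under all scalar multipliers, and $M_{\Phi}\otimes I_{\cD}$ maps $\cM\otimes\cF$ contractively into $\cM\otimes\cF'$. This gives
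$$(M_{\Phi}\otimes I)(P_{\cM}\otimes I)(M_{\Phi}\otimes I)^{*}\leq P_{\cM}\otimes I.$$
Testing on sums of vectors $k_{\w}\otimes F(\w)^{*}\otimes\xi$ shows that $k^{\cM}/l\succeq0$, and Lemma \ref{test} applies.
\end{proof}

Call a strong $1/k$-contraction {\em completely non-coisometric} if $V_{\bfT}$ is injective. This holds for pure tuples, and for the Szeg\H{o} kernel it is the classical notion. Two functions $\theta$ and $\theta'$ {\em coincide} if $\theta'(\z)=u\theta(\z)v$ for all $\z$, with constant unitaries $u$ and $v$. The next theorem extends Theorem 3.11 in \cite{BJ2}.

\begin{thm}
Fix a certificate for $(k,l)$. Two completely non-coisometric strong $1/k$-contractions $\bfT$ and $\bfT'$ are unitarily equivalent precisely when $\theta_{\bfT}$ and $\theta_{\bfT'}$ coincide.
\end{thm}
\begin{proof}
A unitary equivalence intertwines all the operators used in \eqref{formula}, and so the functions coincide. Conversely, let $\theta_{\bfT'}=u\theta_{\bfT}v$ and put $V=(I\otimes u)V_{\bfT}$. By \eqref{mainidentity}, $VV^{*}=V_{\bfT'}V_{\bfT'}^{*}$. Both $V$ and $V_{\bfT'}$ are injective, so $V=V_{\bfT'}U$ for a unitary $U$. Then
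$$V_{\bfT'}UT_{i}^{*}=M_{z_{i}}^{*}V=V_{\bfT'}(T_{i}')^{*}U,$$
and injectivity gives $UT_{i}^{*}=(T_{i}')^{*}U$.
\end{proof}

\section{The rank of the defect operator}\label{defect}

When $l=k$, a single tuple decides existence. The zero tuple on $\mathbb{C}$ has $k^{\bfT}=k-1$, so it has a characteristic function only if $k$ is CNP; compare \cite{BJ1}. The non-existence results in Theorem 2.14 of \cite{BJ2} and Proposition 3.4 of \cite{GLTZ} also use only scalar-valued invariant subspaces. In contrast, the tuples in the proof of Theorem \ref{necessity} have defect operators of large rank. We show that this cannot be avoided.

\subsection{A renorming of the Drury-Arveson space}

Fix an integer $J\geq2$. In this section $t=\la\z,\w\ra$ and
\begin{equation}\label{kJ}
k=\frac{1}{1-t}-\frac{t^{J}}{3}.
\end{equation}
Let $\|\cdot\|_{0}$ be the Drury-Arveson norm, and let $P_{n}f$ be the homogeneous part of $f$ of degree $n$. The norm of $H_{k}\otimes\cE$ is
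\begin{equation}\label{renorm}
\|f\|^{2}=\|f\|_{0}^{2}+\tfrac12\|P_{J}f\|_{0}^{2}.
\end{equation}
The function $1/k=(1-t)/(1-\frac13t^{J}(1-t))$ is analytic near the closed disc, and $\|\sum_{|\alpha|=n}[\alpha]\bfM^{\alpha}\bfM^{*\alpha}\|=\sup_{j\geq n}a_{j-n}/a_{j}\leq3/2$. So $\sum b_{\alpha}\bfM^{\alpha}\bfM^{*\alpha}$ converges in norm. Its sum is $I-P_{0}$, and $k$ is admissible.

Let $\bfL=(L_{1},\dots,L_{d})$ be the adjoints of the coordinate multiplications {\em with respect to $\|\cdot\|_{0}$}. The letters $\mu,\nu,\pi,\omega$ now denote words in $1,\dots,d$. We write $|\omega|$ for the length, and $\z^{\omega}$, $\bfL^{\omega}$, $\bfM^{\omega}$ for the corresponding products. The familiar identity $\sum_{i}M_{z_{i}}L_{i}=I-P_{0}$ gives
\begin{equation}\label{DA}
\sum_{|\omega|=n}\bfM^{\omega}\bfL^{\omega}=\sum_{j\geq n}P_{j}.
\end{equation}
Hence the row $(\bfM^{\omega})_{|\omega|=n}$ is a contraction for $\|\cdot\|_{0}$. Let $\cP_{n}$ be the space of scalar homogeneous polynomials of degree $n$. Another consequence of \eqref{DA} is the following.
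\begin{enumerate}
\item[$(*)$] If $v$ is homogeneous of degree at least $n$ and $p(\bfL)v=0$ for all $p\in\cP_{n}$, then $v=0$.
\end{enumerate}
We also use a special case of Green's hyperplane restriction theorem \cite{Gr}. It is trivial for $d=1$.
\begin{enumerate}
\item[(G)] If $n\geq1$ and $\cN\subseteq\cP_{n}$ is a subspace of codimension at most $n$, then $\cN+\zeta\cP_{n-1}=\cP_{n}$ for some $\zeta\in\cP_{1}$.
\end{enumerate}

\begin{lemma}\label{algebra}
For $0\leq j\leq J-1$ let $f_{j}$ be an $\cE$-valued homogeneous polynomial of degree $J+j$, not all of them zero. Suppose that, for all $i,j$ and all $p\in\cP_{J}$,
\begin{enumerate}
\item[(a)] $\|p(\bfL)f_{j}\|_{0}=\|p(\bfL)f_{0}\|_{0}$;
\item[(b)] $\la q(\bfL)f_{j},p(\bfL)f_{i}\ra_{0}=0$ whenever $q\in\cP_{n}$ and $n>J$.
\end{enumerate}
Then $\dim\cE\geq J$.
\end{lemma}
\begin{proof}
Assume that $\dim\cE<J$. Put
$$\cN_{n}=\{p\in\cP_{n}:p(\bfL)f_{J-1}=0\},\qquad\cA_{n}=\cP_{n}/\cN_{n},\qquad e=\dim\cA_{J}.$$
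The spaces $\cN_{n}$ are the homogeneous parts of an ideal. So if $\zeta\in\cP_{1}$ satisfies $\zeta\cA_{n-1}=\cA_{n}$ for one $n$, it does so for all larger $n$. The space $\cW_{j}=\{p(\bfL)f_{j}:p\in\cP_{J}\}$ consists of homogeneous polynomials of degree $j$, and it has dimension $e$ by (a). By $(*)$ and the inclusion $\cW_{0}\subseteq\cE$, we have $1\leq e\leq J-1$. In particular $f_{J-1}\neq0$, and $\cA_{2J-1}\neq0$ by $(*)$.

We first show that $\dim\cA_{e}\leq e$. By (G), there is $\zeta\in\cP_{1}$ with $\zeta\cA_{n-1}=\cA_{n}$ for all $n\geq J$. The $J$ numbers $\dim\cA_{J}\geq\dots\geq\dim\cA_{2J-1}$ lie between $1$ and $J-1$, so two consecutive ones are equal. Thus $\zeta:\cA_{N}\to\cA_{N+1}$ is injective for some $N$ with $J\leq N\leq2J-2$. Let $n\leq N$, and let $p\in\cP_{n}$ satisfy $\zeta p\in\cN_{n+1}$. For every $q\in\cP_{N-n}$ we get $\zeta pq\in\cN_{N+1}$, and hence $q(\bfL)p(\bfL)f_{J-1}=0$. By $(*)$, $p\in\cN_{n}$. So $\zeta:\cA_{n}\to\cA_{n+1}$ is injective for all $n\leq N$, and $\dim\cA_{e}\leq\dim\cA_{J}=e$.

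We may therefore apply (G) in degree $e$. With a new choice of $\zeta$, this gives
\begin{equation}\label{onto}
\cP_{n}=\cN_{n}+\zeta^{n-e}\cP_{e},\qquad n\geq e.
\end{equation}
Let $\cU_{n}$ be the space of $\cE$-valued homogeneous polynomials $v$ of degree $n$ such that the map $p\mapsto p(\bfL)v$ sends $\cN_{n}$ to $0$ and $\cP_{n}$ into $\cE\ominus\cW_{0}$. By $(*)$ this map determines $v$. It follows that
\begin{equation}\label{upper}
\dim\cU_{e}\leq e(\dim\cE-e),
\end{equation}
and, by \eqref{onto}, that $\zeta(\bfL)^{n-e}$ is injective on $\cU_{n}$ for $n\geq e$.

If $n\leq J$ and $p\in\cN_{n}$, then $p\cP_{J-n}\subseteq\cN_{J}$. So (a) and $(*)$ give $p(\bfL)f_{j}=0$ for every $j$. Together with the case $i=0$ of (b), this shows that
$$\zeta(\bfL)^{j-n}\cW_{j}\subseteq\cU_{n},\qquad1\leq n\leq j\leq J-1.$$
We claim that the map
$$\bigoplus_{j=e}^{J-1}\cW_{j}\to\cU_{e},\qquad(v_{j})\mapsto\sum_{j}\zeta(\bfL)^{j-e}v_{j},$$
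is injective. Otherwise take a non-zero $(v_{j})$ in its kernel, and let $i$ be the least index with $v_{i}\neq0$. The element $v=\sum_{j\geq i}\zeta(\bfL)^{j-i}v_{j}$ of $\cU_{i}$ is annihilated by $\zeta(\bfL)^{i-e}$, so $v=0$. But (b) gives $\la v,v_{i}\ra_{0}=\|v_{i}\|_{0}^{2}\neq0$. This proves the claim. Now \eqref{upper} yields $e(J-e)\leq e(\dim\cE-e)$, contrary to our assumption.
\end{proof}

\subsection{An inequality and its case of equality}

Put
$$\kappa_{0}=\frac{J^{2}}{J+\frac12},\qquad p_{\kappa}(t)=1+t+\dots+t^{J-1}-\kappa t^{J}.$$

\begin{lemma}\label{gap}
Every invariant subspace $\cM\subseteq H_{k}\otimes\cE$ satisfies $p_{\kappa_{0}}k^{\cM}\succeq0$. Moreover, there is $\kappa\in(\kappa_{0},J)$, depending only on $J$ and $d$, such that $p_{\kappa}k^{\cM}\succeq0$ whenever $\dim\cE\leq J-1$.
\end{lemma}
\begin{proof}
For $g\in H_{k}\otimes\cE$ put $u_{\mu}=P_{\cM}(\bfM^{\mu})^{*}g$, where the adjoint and the projection are taken in $H_{k}\otimes\cE$. Taking $g$ to be a finite sum of vectors $k_{\w}\otimes\xi$, we see that $p_{\kappa}k^{\cM}\succeq0$ follows from
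\begin{equation}\label{goal}
\sum_{|\mu|<J}\|u_{\mu}\|^{2}\geq\kappa\sum_{|\omega|=J}\|u_{\omega}\|^{2}\qquad\text{for all }g.
\end{equation}
We may assume that $\sum_{|\omega|=J}\|u_{\omega}\|^{2}=1$. Since $\cM$ is invariant,
\begin{equation}\label{relation}
\la u_{\mu},\z^{\nu}h\ra=\la u_{\mu\nu},h\ra,\qquad h\in\cM.
\end{equation}
For $|\mu|<J$ define
$$y_{\mu}=\sum_{|\nu|=J-|\mu|}\z^{\nu}u_{\mu\nu},$$
and let $f=y_{\emptyset}$ correspond to the empty word. Let $m<J$. By \eqref{relation}, $\sum_{|\mu|=m}\la u_{\mu},y_{\mu}\ra=1$. By \eqref{DA},
$$\sum_{|\mu|=m}\|y_{\mu}\|_{0}^{2}\leq1,\qquad\sum_{|\mu|=m}\|P_{J}y_{\mu}\|_{0}^{2}\leq\sum_{|\omega|=J}\|P_{m}u_{\omega}\|_{0}^{2}.$$
Put $\sigma=\sum_{m<J}\sum_{|\omega|=J}\|P_{m}u_{\omega}\|_{0}^{2}$. Then $\sigma\leq1$ and $\|f\|_{0}\leq1$, and \eqref{renorm} gives
\begin{equation}\label{ybound}
\sum_{|\mu|<J}\|y_{\mu}\|^{2}\leq\|f\|_{0}^{2}+(J-1)+\tfrac12\sigma\leq J+\tfrac12.
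\end{equation}
With $\tau=J/(J+\frac12)$, expanding the squares shows that
\begin{equation}\label{squares}
\sum_{|\mu|<J}\|u_{\mu}\|^{2}-\kappa_{0}=\sum_{|\mu|<J}\|u_{\mu}-\tau y_{\mu}\|^{2}+\tau^{2}\Big(J+\tfrac12-\sum_{|\mu|<J}\|y_{\mu}\|^{2}\Big).
\end{equation}
The right side is non-negative, which proves the first assertion.

For the second it is enough to treat $\cE=\mathbb{C}^{J-1}$. Suppose that no $\kappa>\kappa_{0}$ satisfies \eqref{goal} for all $\cM$. Then the left side of \eqref{squares} tends to $0$ along some sequence of normalized pairs $(\cM,g)$. By \eqref{ybound} and \eqref{squares}, along this sequence
$$\sigma\to1,\qquad\|f\|_{0}\to1,\qquad u_{\mu}-\tau y_{\mu}\to0\quad(|\mu|<J).$$
The first limit shows that, for $|\omega|=J$, the part of $u_{\omega}$ of degree at least $J$ tends to $0$. The remaining part lies in a bounded subset of a finite dimensional space. So, along a subsequence, all the vectors $u_{\mu}$ with $|\mu|\leq J$ and all the $y_{\mu}$ converge in norm. We keep the same symbols for the limits.

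The limits $u_{\omega}$, $|\omega|=J$, are polynomials of degree less than $J$, and
$$f=\sum_{|\omega|=J}\z^{\omega}u_{\omega},\qquad\|f\|_{0}^{2}=1=\sum_{|\omega|=J}\|u_{\omega}\|_{0}^{2}.$$
Thus $f=f_{0}+\dots+f_{J-1}$, with $f_{j}$ homogeneous of degree $J+j$. A contraction $X$ with $\|Xx\|=\|x\|$ satisfies $x=X^{*}Xx$, and therefore $u_{\omega}=\bfL^{\omega}f$. By \eqref{DA}, $y_{\mu}=\bfL^{\mu}f$, so $u_{\mu}=\tau\bfL^{\mu}f$ for $|\mu|<J$.

For $h=\z^{\nu}u_{\omega}$ with $|\omega|=J$ and $\nu$ arbitrary, the relation $\la u_{\mu},z_{i}h\ra=\la u_{\mu i},h\ra$ passes to the limit. If $m=|\mu|\leq J-2$, it reads
$$\la\bfL^{\mu}f,z_{i}h\ra=\la L_{i}\bfL^{\mu}f,h\ra.$$
Expand both sides by \eqref{renorm}. The Drury-Arveson terms cancel. Since $P_{J}\bfL^{\mu}f=\bfL^{\mu}f_{m}$ and $P_{J}L_{i}\bfL^{\mu}f=L_{i}\bfL^{\mu}f_{m+1}$, what remains is
$$\la L_{i}\bfL^{\mu}f_{m},h\ra_{0}=\la L_{i}\bfL^{\mu}f_{m+1},h\ra_{0}.$$
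Here $h=\z^{\nu}\bfL^{\omega}f$. Moving $\z^{\nu}$ to the other side and using $m=0,\dots,J-2$ in turn, we obtain
$$\la\bfL^{\pi}f_{j},\bfL^{\omega}f\ra_{0}=\la\bfL^{\pi}f_{0},\bfL^{\omega}f\ra_{0}\qquad(|\pi|\geq J,\ |\omega|=J,\ 0\leq j\leq J-1).$$
Homogeneous polynomials of different degrees are orthogonal. So the case $|\pi|=J$ gives condition (a) of Lemma \ref{algebra}. The case $|\pi|>J$ gives condition (b), because then $\bfL^{\pi}f_{0}=0$. Hence $\dim\cE\geq J$, a contradiction.

Thus \eqref{goal} holds with some $\kappa>\kappa_{0}$. Since $\kappa_{0}<J$, we may decrease $\kappa$ so that $\kappa<J$.
\end{proof}

\subsection{The examples}

\begin{lemma}\label{lkernel}
Let $\kappa_{0}\leq\kappa<J$. For all sufficiently small $\varepsilon>0$, the formula
\begin{equation}\label{lJ}
1/l=1-\tfrac23t-\tfrac13t^{J+1}+\varepsilon t^{J+2}p_{\kappa}(t)
\end{equation}
defines an admissible unitarily invariant kernel $l$ without zeros.
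\end{lemma}
\begin{proof}
Call the right side $q_{\varepsilon}(t)$. The only zero of $q_{0}$ in the closed unit disc is $t=1$, and $q_{0}'(1)<0$. Choose $R>1$ so that $q_{0}$ has no other zero in $|t|\leq R$. For small $\varepsilon$, Rouch\'e's theorem gives exactly one zero $t_{\varepsilon}$ of $q_{\varepsilon}$ there, and $t_{\varepsilon}\to1$ as $\varepsilon\to0$. It lies in $(1,R)$, because $q_{\varepsilon}(1)=\varepsilon(J-\kappa)>0>q_{\varepsilon}(R)$. By the residue theorem, the $n$-th Taylor coefficient of $1/q_{\varepsilon}$ is
$$\frac{t_{\varepsilon}^{-n-1}}{-q_{\varepsilon}'(t_{\varepsilon})}+O(R^{-n}),$$
uniformly for small $\varepsilon$. These coefficients are therefore positive for $n\geq n_{0}$, with $n_{0}$ independent of $\varepsilon$. The first $n_{0}$ of them are positive for small $\varepsilon$ by continuity, since the coefficients of $1/q_{0}$ are at least $(2/3)^{n}$. The ratio of each coefficient to the next tends to $t_{\varepsilon}$, so the coordinate multiplications are bounded on $H_{l}$. As $1/l$ is a polynomial, they form a $1/l$-contraction.
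\end{proof}

\begin{thm}\label{rank}
For all integers $d,r\geq1$ there are admissible unitarily invariant kernels $k$ and $l$ on $\Bd$, both without zeros, with the following properties.
\begin{enumerate}
\item Every pure $1/k$-contraction $\bfT$ with $\rank\Delta_{\bfT}\leq r$ has a characteristic function through $l$.
\item Some pure $1/k$-contraction $\bfT$ with $\rank\Delta_{\bfT}=r+1$ has none.
\end{enumerate}
One can take $H_{k}$ to be the Drury-Arveson space with an equivalent norm, and $1/l$ to be a polynomial.
\end{thm}
\begin{proof}
Let $J=r+1$. Take $k$ from \eqref{kJ}, $\kappa$ from Lemma \ref{gap} and $l$ from Lemma \ref{lkernel}.

The kernel $s=(1-\frac23t-\frac13t^{J+1})^{-1}$ is CNP. The coefficient of $t^{j}$ in $k/s$ is $a_{j}-\frac23a_{j-1}-\frac13a_{j-J-1}$, where coefficients with negative index are zero. It vanishes for $j=J$ and is non-negative otherwise. So $(k,s)$ has a certificate. If $\bfT$ is pure and $\rank\Delta_{\bfT}\leq r$, then
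$$k^{\bfT}/l=k^{\bfT}/s+\varepsilon t^{J+2}p_{\kappa}k^{\bfT}\succeq0$$
by Theorem \ref{main}, Lemma \ref{gap} and the Schur product theorem. Lemma \ref{test} now gives (1).

For (2) we begin on the disc. Let $e_{0},\dots,e_{J-1}$ be an orthonormal basis of $\mathbb{C}^{J}$, and let $\cM$ be the invariant subspace generated by
$$x(z)=e_{0}+ze_{1}+\dots+z^{J-1}e_{J-1}.$$
Each element of $\cM$ is a scalar function times $x$, so $\cM$ contains no non-zero constant. The vectors $z^{n}x$ are mutually orthogonal. Thus the $(e_{0},e_{0})$ entry of $k^{\cM}$ is $\sum m_{n}t^{n}$, where
$$m_{n}=\|z^{n}x\|^{-2}=\begin{cases}1/(J+\frac12),&1\leq n\leq J,\\ 1/J,&\text{otherwise.}\end{cases}$$
The coefficient of $t^{2J+2}$ in $(\sum m_{n}t^{n})/l$ is
$$m_{2J+2}-\tfrac23m_{2J+1}-\tfrac13m_{J+1}+\varepsilon(m_{1}+\dots+m_{J}-\kappa m_{0})=\frac{\varepsilon(\kappa_{0}-\kappa)}{J}<0.$$
So $k^{\cM}/l$ is not positive semi-definite. By Lemma \ref{model}, the compression $T$ of $M_{z}$ to $\cM^{\perp}$ is a pure $1/k$-contraction with $\rank\Delta_{T}=J$, and $k^{T}/l$ is not positive semi-definite.

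The tuple $\bfT=(T,0,\dots,0)$ is then a pure $1/k$-contraction in $d$ variables with the same defect operator. The restriction of $k^{\bfT}$ to the first coordinate axis is $k^{T}$. By Lemma \ref{test}, $\bfT$ has no characteristic function through $l$.
\end{proof}

The same proof shows that every invariant subspace of $H_{k}\otimes\mathbb{C}^{r}$ is the range of a partially isometric multiplier from some $H_{l}\otimes\cF$, and that this fails for $H_{k}\otimes\mathbb{C}^{r+1}$. The constant $\kappa$ comes from a compactness argument, so $l$ may depend on $d$.

\begin{remark}
Take $\kappa=\kappa_{0}$ in \eqref{lJ}. By the first assertion of Lemma \ref{gap}, the proof of (1) then works for all ranks, so \eqref{formula} applies to the pair $(k,l)$. This pair is not covered by \cite{BJ2}, even through an intermediate factor, because no unitarily invariant CNP kernel $s'$ satisfies $k/s'\succeq0$ and $s'/l\succeq0$.

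Indeed, write $1/s'=1-\sum_{n\geq1}\beta_{n}t^{n}$, with $\beta_{n}\geq0$ and $\sum\beta_{n}\leq1$. The coefficient of $t^{J}$ in $k/s'$ gives $\beta_{1}+\dots+\beta_{J}\leq\frac23$. The coefficient of $t$ in $s'/l$ gives $\beta_{1}\geq\frac23$, and then that of $t^{J+1}$ gives $\beta_{J+1}\geq\frac13$. So $s'$ is the kernel $s$ of the preceding proof. But the coefficient of $t^{2J+2}$ in $s/l$ is $\varepsilon\big(\sum_{n=1}^{J}(2/3)^{n}-\kappa_{0}\big)<0$. Pairs with no intermediate CNP kernel were first found in \cite{LMT}, on the disc and on the bidisc.
\end{remark}

\begin{remark}
Several ideas used above are due to others. Completing an isometric column to a unitary in order to produce a characteristic function is the method of Eschmeier \cite{Esch}, Bhattacharjee--Das--Sarkar \cite{BDS} and Bhattacharyya--Jindal \cite{BJ2}. Condition (5) of Theorem \ref{main}, its equivalence with (1) for strongly admissible pairs, and the splitting of $1/l$ by the signs of its coefficients are in \cite{LMT,GLTZ}. The paper \cite{LMT} also treats kernels which are not diagonal and domains other than the ball, and we make no claim about those. The duality in Theorem \ref{necessity}, between one multiplier and a family of invariant subspaces, is in the spirit of the interpolation theorems of Davidson and Hamilton \cite{DH}.
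\end{remark}

\begin{thebibliography}{99}

\bibitem{AEM} C.-G. Ambrozie, M. Engli\v{s} and V. M\"uller, {\em Operator tuples and analytic models over general domains in $\mathbb{C}^{n}$}, J. Operator Theory 47 (2002), 287--302.

\bibitem{AE} J. Arazy and M. Engli\v{s}, {\em Analytic models for commuting operator tuples on bounded symmetric domains}, Trans. Amer. Math. Soc. 355 (2003), 837--864.

\bibitem{Ath} A. Athavale, {\em On the intertwining of joint isometries}, J. Operator Theory 23 (1990), 339--350.

\bibitem{BDS} M. Bhattacharjee, B. K. Das and J. Sarkar, {\em Hypercontractions and factorizations of multipliers in one and several variables}, arXiv:1812.08143.

\bibitem{BJ1} T. Bhattacharyya and A. Jindal, {\em Complete Nevanlinna-Pick kernels and the characteristic function}, Adv. Math. 426 (2023), 109089.

\bibitem{BJ2} T. Bhattacharyya and A. Jindal, {\em Kernels with complete Nevanlinna-Pick factors and the characteristic function}, arXiv preprint, 2023.

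\bibitem{CH} R. Clou\^atre and M. Hartz, {\em Multiplier algebras of complete Nevanlinna-Pick spaces: dilations, boundary representations and hyperrigidity}, J. Funct. Anal. 274 (2018), 1690--1738.

\bibitem{CHS} R. Clou\^atre, M. Hartz and D. Schillo, {\em A Beurling-Lax-Halmos theorem for spaces with a complete Nevanlinna-Pick factor}, Proc. Amer. Math. Soc. 148 (2020), 731--740.

\bibitem{DH} K. R. Davidson and R. Hamilton, {\em Nevanlinna-Pick interpolation and factorization of linear functionals}, Integral Equations Operator Theory 70 (2011), 125--149.

\bibitem{Dou} R. G. Douglas, {\em On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. 17 (1966), 413--415.

\bibitem{Esch} J. Eschmeier, {\em Bergman inner functions and $m$-hypercontractions}, J. Funct. Anal. 275 (2018), 73--102.

\bibitem{Gr} M. Green, {\em Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, in: Algebraic Curves and Projective Geometry (Trento, 1988), Lecture Notes in Math. 1389, Springer, 1989, 76--86.

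\bibitem{GLTZ} C. Gu, S. Luo, G. Tsikalas and M. Zhou, {\em When do kernels admit characteristic functions?}, arXiv:2607.27799.

\bibitem{LMT} S. Luo, S. McCullough and G. Tsikalas, {\em Beurling criteria for reproducing kernels}, arXiv:2607.25088.

\bibitem{MV} V. M\"uller and F.-H. Vasilescu, {\em Standard models for some commuting multioperators}, Proc. Amer. Math. Soc. 117 (1993), 979--989.

\bibitem{Sch} D. Schillo, {\em $K$-contractions, and perturbations of Toeplitz operators}, Ph.D. thesis, Saarland University, 2018.

\end{thebibliography}

\end{document}
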